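\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,latexsym}
\newtheorem{theorem}{Theorem}

\title{A note on unavoidable patterns in drawings of complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R(m)$ be the number of vertices needed to force a convex or twisted $K_m$ in a simple drawing of a complete graph. We find the correct power of $m$ in the exponent of $R(m)$ by proving that
\[2^{c m^2} \leq R(m) \leq 2^{C m^2 \log^2 m}.\]
The previous bounds, from Erd\H{o}s and Szekeres and from Suk and Zeng, were
\[2^{m-2} < R(m) \leq 2^{m^{4+o(1)}}.\]
\end{abstract}

\section{Introduction}

A drawing of a graph in the plane is \emph{simple} if any two edges have at most one point in common, this being either a shared endpoint or a proper crossing. A simple drawing of $K_m$ is \emph{convex} if its vertices can be labelled $v_1, \dots, v_m$ so that the crossing pairs are exactly the pairs $v_a v_c$, $v_b v_d$ with $a<b<c<d$. It is \emph{twisted} if they can be labelled so that the crossing pairs are exactly the pairs $v_a v_d$, $v_b v_c$ with $a<b<c<d$. Twisted drawings were found by Harborth and Mengersen \cite{HM92}. Let $R(m)$ be the least $n$ such that every simple drawing of $K_n$ has $m$ vertices spanning a convex or twisted drawing.

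Pach, Solymosi and T\'oth \cite{PST03} proved in 2003 that $R(m)$ is finite, thereby extending the Erd\H{o}s--Szekeres theorem on convex polygons \cite{ES35} from straight edges to curved ones. Their argument gives
\[R(m) \leq 2^{C m^8}.\]
This stood for nearly twenty years, until Suk and Zeng \cite{SZ22} reduced it to
\[R(m) \leq 2^{m^{4+o(1)}}.\]

In the other direction, a straight-line drawing never contains a twisted $K_5$, so the point sets of Erd\H{o}s and Szekeres \cite{ES61} show that
\[R(m) > 2^{m-2}\]
for $m \geq 5$. As far as we are aware, no construction has done better than $2^{O(m)}$. In particular, it was possible that curved edges make no essential difference to the problem. We show that they do.

\begin{theorem}
For every positive integer $k$,
\[R(16k+17) > 2^{k^2}.\]
\end{theorem}

We also show that the square is the right power.

\begin{theorem}
There is a constant $C$ such that, for all $m \geq 3$,
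\[R(m) \leq 2^{C m^2 \log^2 m}.\]
\end{theorem}

Thus the largest convex or twisted subdrawing which can be guaranteed in a simple drawing of $K_n$ has $(\log n)^{1/2+o(1)}$ vertices. More precisely, this number lies between constant multiples of $\sqrt{\log n}/\log\log n$ and $\sqrt{\log n}$. We have not been able to remove the remaining factor of $\log\log n$.

The construction comes from Conlon's three-colour version \cite{C07} of the Erd\H{o}s--Hajnal stepping-up method. There, a triple of binary strings determines two coordinates $\delta_1$ and $\delta_2$, which are tested against an auxiliary graph. Edges receive one of two colours according as $\delta_1<\delta_2$ or $\delta_1>\delta_2$, so cliques in these colours have monotone $\delta$. Non-edges all receive the third colour, in which cliques may branch, and the auxiliary graph is chosen so as to defeat every pattern of branching. Our starting point is that drawings carry the same three colours. The two mirror images of the twisted drawing cannot branch, while the convex drawing can. Conlon's auxiliary graph is random, whereas ours has to be realised by curves, so we use an explicit rule on the coordinates in its place. For earlier geometric forms of stepping up, in the semi-algebraic setting, see \cite{CFPSS14, EMRS14}.

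For the upper bound, we take from \cite{PST03, SZ22} a colouring of triples, the transitivity of its twisted colours, the labelling of edges by longest paths and a final selection in the style of Erd\H{o}s and Rado \cite{ER52}. Sorting vertices by the paths which end at them is an idea from \cite{FPSS12, MS14}. The new step is to give each edge an interval of heights, in such a way that convex sets at different heights can be joined together. This lets us add bounds which were previously multiplied.

In the drawings we construct, every four vertices span a crossing, so the number of crossings is as large as possible. For such drawings there is no logarithmic loss. Call $u_1<\cdots<u_t$ a \emph{monochromatic path} in a colouring of triples if all the triples $u_i u_{i+1} u_{i+2}$ have the same colour. A special case of a result of Moshkovitz and Shapira \cite{MS14} reads as follows.

\begin{theorem}
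Every $3$-colouring of the triples of an ordered set of size at least $2^{2m^2}$ contains a monochromatic path with $m$ vertices.
\end{theorem}

Together with our arguments, it yields

\begin{theorem}
For simple drawings in which every four vertices span a crossing, the number of vertices needed to force a convex or twisted $K_m$ is $2^{\Theta(m^2)}$.
\end{theorem}

\section{Proof of Theorem 1}

All logarithms are to the base $2$.

The \emph{rotation} at a vertex is the anticlockwise cyclic order in which the edges to the other vertices leave it. Two simple drawings of $K_m$ on the same labelled vertices have the same crossing pairs if and only if their rotations are either all equal or all reversed (see \cite{PT06, K11}). Applied to the standard convex and twisted drawings, this gives the following familiar descriptions. A drawing is convex if and only if it has a labelling in which the rotation at every $v_i$ is
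\[(v_1, \dots, v_{i-1}, v_{i+1}, \dots, v_m).\]
It is twisted if and only if it has a labelling in which the rotation at every $v_i$ is
\begin{equation}\label{tw}
(v_1, \dots, v_{i-1}, v_m, \dots, v_{i+1}),
\end{equation}
or one in which the rotation at every $v_i$ is the reverse of (\ref{tw}). Each of these two forms is preserved when the labelling is reversed.

For integers $0 \leq x<y$, let $z(x,y)$ be the unique integer in $(x,y]$ which is divisible by the highest power of $2$, and let this power be $2^{\delta(x,y)}$. Equivalently, $\delta(x,y)$ is the highest binary position at which $x$ and $y$ differ. We regard $z$ and $\delta$ as functions of the unordered pair. Three properties will be used.\\

(a) If $x<y<w$, then $z(x,y)<z(y,w)$ and $\delta(x,y) \neq \delta(y,w)$.

(b) If $x<y<w$, then $z(x,w)$ is whichever of $z(x,y)$ and $z(y,w)$ has the larger $\delta$.

(c) If $x<y$, then $z - 2^{\delta} \leq x < z \leq y < z+2^{\delta}$, where $z = z(x,y)$ and $\delta = \delta(x,y)$.\\

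Let $N = 2^{k^2}$. Our vertex set is $\{0, 1, \dots, N-1\}$. Let $c(x,y) \in \{0, \dots, k-1\}$ be the residue of $\delta(x,y)$ modulo $k$, and give the edge $xy$ the label
\[\ell(x,y) = c(x,y) - \frac{z(x,y)}{N}.\]
The labels lie in $(-1,k-1)$, and two edges have the same label exactly when they have the same $z$. We will find a simple drawing with the following property.\\

$(*)$ The rotation at each $x$ lists the other vertices $y$ in increasing order of $\ell(x,y)$, with ties listed in increasing order of $y$.\\

The drawing is built by doubling vertices, a familiar device in work on crossing numbers. Take a vertex $v$ in a simple drawing of a complete graph and choose any gap in its rotation. After an orientation-preserving deformation near $v$, we may assume that the edges leave $v$ upwards, as straight segments reaching a horizontal line $H$ just above $v$, with the chosen gap facing down. Replace $v$ by two nearby points $v'$ and $v''$ at the same height, with $v'$ on the left, and join them by a segment. Replace each edge $yv$ by two non-crossing curves which run close beside it from $y$ as far as $H$. From there, continue the left curve straight to $v'$ and the right curve straight to $v''$.

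Before reaching $H$, the edges $yv'$ and $yv''$ cross exactly those edges which $yv$ crossed. After reaching $H$, the edge $yv''$ crosses $y'v'$ precisely when $yv$ met $H$ to the left of $y'v$, and there are no other crossings. Since $yv$ and $y'v$ did not cross, the new drawing is simple. If every four vertices spanned a crossing before the doubling, then the same is true afterwards. In the rotation at each $y$, the vertex $v$ has been replaced by $v', v''$, in that order. The rotation at each of $v'$ and $v''$ is the old rotation at $v$, with the other new vertex inserted in the chosen gap.

Now begin with a single vertex, standing for the interval $\{0, \dots, N-1\}$, and repeatedly double a vertex into its lower half $v'$ and its upper half $v''$, until only singletons remain. At each stage the vertices are disjoint dyadic intervals. The function $\ell$ is constant on the pairs between any two of these, so $(*)$ makes sense throughout. When $v$ is doubled, the label of $v'v''$ differs from all the labels at $v$, and so it falls in a definite gap of the rotation. Choosing this gap preserves $(*)$. We arrive at a simple drawing of $K_N$ which satisfies $(*)$ and in which every four vertices span a crossing.

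Let $S$ be a convex or twisted set in this drawing. We must show that $|S| \leq 16k+16$. The highest binary position at which elements of $S$ differ splits $S$ into two parts. Let $X$ be a part with $|X| \geq |S|/2$ and let $y$ be any vertex of the other part. All edges from $y$ to $X$ have the same label $\lambda$, and no edge inside $X$ has this label. By $(*)$, the rotation at $y$ lists $X$ in increasing order.

It is convenient to read the rotations at vertices of $X$ starting from $y$. To this end, add $k$ to both $\ell$ and $c$ for every edge inside $X$ whose label is less than $\lambda$, and call the resulting functions $\ell^*$ and $c^*$. Read from $y$, the rotation at $x \in X$ lists the rest of $X$ in increasing order of $\ell^*$, with ties broken as before. Since $\lambda < \ell^* < \lambda + k$, the values of $c^*$ lie among $k+1$ consecutive integers. We may also write
\[\delta = qk + c^*, \qquad -1 \leq q \leq k-1.\]

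For $x_1<\cdots<x_t$ in $X$, let $\delta_i$, $\ell_i$, $c_i$ and $q_i$ be the values of $\delta$, $\ell^*$, $c^*$ and $q$ on the pair $x_i x_{i+1}$. By (a), we have $\ell_i<\ell_{i+1}$ if $c_i<c_{i+1}$ and $\ell_i > \ell_{i+1}$ otherwise. Give a triple $x_1<x_2<x_3$ the colour\\

$C_1$, if $c_1 \geq c_2$ and $\delta_1<\delta_2$;

$C_2$, if $c_1 \geq c_2$ and $\delta_1>\delta_2$;

$C_3$, if $c_1<c_2$.\\

We first bound the length of a monochromatic path $x_1<\cdots<x_t$. In $C_1$, the $\delta_i$ increase while the $c_i$ do not, so the $q_i$ strictly increase and $t-1 \leq k+1$. In $C_2$, we have
\[(q_{i+1}-q_i)k < c_i - c_{i+1} \leq k,\]
so neither $q_i$ nor $c_i$ ever increases. They cannot both stay fixed, so $q_i+c_i$ strictly decreases and $t-1 \leq 2k+1$. In $C_3$, the $\delta_i$ may rise and fall in any pattern, but the $c_i$ strictly increase, so $t-1 \leq k+1$. This is the purpose of the term $z/N$ in the label. It sends coordinates with equal residues to $C_1$ or $C_2$, so that a path in $C_3$ gains nothing by branching. In all three cases, $t \leq 2k+2$.

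It remains to find a long monochromatic path in $X$. Suppose that $S$ is convex. The cyclic labelling of $S$, read from $y$, lists $X$ in a cyclic shift of increasing order, that is, in at most two increasing runs. Let $x_1<\cdots<x_t$ be a run with $t \geq |X|/2$. Reading from $y$, the rotation at $x_i$ has $x_{i-1}$ before $x_{i+1}$. Hence $\ell_{i-1}<\ell_i$, and the run is a path in $C_3$.

Suppose instead that $S$ is twisted. Reversing the labelling if necessary, we may assume that at least half of $X$ comes after $y$. Let these vertices be $w_1, \dots, w_r$, in the order of the labelling.

If the rotations have the form (\ref{tw}), then $y$ sees these vertices in the cyclic order $(w_r, \dots, w_1)$. This list therefore consists of at most two increasing runs. Let $x_1<\cdots<x_t$ be a run with $t \geq r/2$. The rotation at $x_i$ contains
\[(y, x_t, \dots, x_{i+1}, x_1, \dots, x_{i-1}).\]
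Since $x_{i+1}$ precedes $x_{i-1}$, we have $\ell_{i-1}>\ell_i$. Moreover, $\delta_i<\delta_{i+1}$. Otherwise, by (b), the vertices $x_{i+1}$ and $x_{i+2}$ would be tied at $x_i$, and $x_{i+1}$ would come first. So the run is a path in $C_1$.

If the rotations have the reverse form, we take a run with $t \geq r/2$ from the list $(w_1, \dots, w_r)$. The rotation at $x_i$ now contains
\[(y, x_{i+1}, \dots, x_t, x_{i-1}, \dots, x_1).\]
Again $\ell_{i-1}>\ell_i$. This time $\delta_i>\delta_{i+1}$, since otherwise $x_i$ and $x_{i+1}$ would be tied at $x_{i+2}$, and $x_i$ would come first. So the run is a path in $C_2$.

In every case we have a monochromatic path with at least $|X|/4 \geq |S|/8$ vertices. Hence $|S| \leq 8(2k+2)$, as required.

\section{Proofs of Theorems 2 and 4}

Consider a simple drawing of $K_n$ with no convex or twisted $K_m$. Fix a vertex $o$ and order the set $V$ of remaining vertices according to the rotation at $o$, starting anywhere. For $v \in V$, let $<_v$ be the linear order on $V \setminus \{v\}$ obtained by reading the rotation at $v$ from $o$.

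Up to a homeomorphism of the sphere, a simple drawing of $K_4$ is either plane or a convex quadrilateral with crossing diagonals. For $u<v<w$ in $V$, this leaves four possibilities for the drawing on $\{o,u,v,w\}$, which we use as colours.
\[
\begin{array}{c|c|c|c|c}
 & \mbox{crossing} & \mbox{at } u & \mbox{at } v & \mbox{at } w\\ \hline
C_1 & vw \mbox{ with } ou & w <_u v & w <_v u & u <_w v\\
C_2 & uv \mbox{ with } ow & v <_u w & w <_v u & v <_w u\\
C_3 & uw \mbox{ with } ov & v <_u w & u <_v w & u <_w v\\
C_4 & \mbox{none} & w <_u v & u <_v w & v <_w u
\end{array}
\]
Reading off the rotations, we see that a clique in $C_1$ or $C_2$ is twisted and a clique in $C_3$ or $C_4$ is convex. Hence there is no monochromatic clique with $m$ vertices. Sets with one or two vertices will count as cliques in every colour.

We need two facts about four vertices of $V$, which we write as $1<2<3<4$.\\

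(d) If $123$ and $234$ are both in $C_1$, then so are $124$ and $134$. The same holds for $C_2$.

(e) If $123$ and $234$ are both in $C_3$, then $124$ and $134$ are either both in $C_3$ or both in $C_4$.\\

Property (d) is known \cite{PST03, SZ22}, but the proof is short. For $2 \leq i<j \leq 4$, the triangle $oij$ is a simple closed curve. Call its inside the side containing the angle at $o$ swept out anticlockwise from $oi$ to $oj$. The edge $o1$ starts on the outside of each such triangle. Suppose that $123$ and $234$ are in $C_1$. Then $o1$ crosses $23$, and the only crossing on $\{o,2,3,4\}$ is that of $o2$ with $34$. It follows that $2$ is inside $o34$ and $3$ is inside $o24$. The edge $23$ crosses neither triangle, so its interior is inside both. To meet $23$, the edge $o1$ must therefore cross both $34$ and $24$, as claimed. The statement for $C_2$ follows by reflecting the drawing and reversing the order of $V$.

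For (e), the table gives $1 <_2 3 <_2 4$ and $1 <_3 2 <_3 4$, so $124$ and $134$ both lie in $C_3 \cup C_4$. If $134$ is in $C_3$, then $2 <_1 3 <_1 4$, so $124$ is in $C_3$. If $124$ is in $C_3$, then $1 <_4 2 <_4 3$, so $134$ is in $C_3$.

By (d) and induction on its length, a path in $C_1$ or $C_2$ is a clique. If every four vertices span a crossing, then $C_4$ is empty and, by (e), a path in $C_3$ is also a clique. In that case Theorem 3 gives $n \leq 2^{2m^2}$. Along with the construction of the previous section, this proves Theorem 4.

In general $C_4$ is not empty, and a path in $C_3$ need not be a clique. We will pass to a subset on which the edges can be given heights which rule out $C_4$ where it matters.

For $u<v$, label the edge $uv$ with the pair consisting of the numbers of vertices in the longest $C_1$-path and the longest $C_2$-path ending in $u,v$. All labels lie in $\{1, \dots, m\}^2$. If $uvw$ is in $C_1$ or $C_2$, then one coordinate of the label of $vw$ is larger than the corresponding coordinate for $uv$. Hence, if $u<v<w$ and the edges $uv$ and $vw$ have the same label, then $u <_v w$.

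For each vertex $v$ and each $\lambda \in \{1, \dots, m\}^2$, we can therefore choose an initial segment $J_v(\lambda)$ of $<_v$ which contains every $u<v$ for which $uv$ has label $\lambda$, but no $w>v$ for which $vw$ has label $\lambda$. Initial segments are nested, so the labels may be listed as $\lambda_1, \dots, \lambda_{m^2}$ with
\[J_v(\lambda_1) \subseteq J_v(\lambda_2) \subseteq \cdots \subseteq J_v(\lambda_{m^2}).\]
Let $V_1$ be a set of at least $(n-1)/(m^2)!$ vertices which all have the same list. For distinct $u,v \in V_1$, let $h_v(u)$ be the number of $r$ with $u \notin J_v(\lambda_r)$. The function $h_v$ is non-decreasing with respect to $<_v$.

For $u<v$ in $V_1$, define the \emph{bottom} and the \emph{top} of the edge $uv$ by
\[b(uv) = h_v(u), \qquad t(uv) = h_u(v).\]
If $uv$ has label $\lambda_r$, then $u \in J_v(\lambda_r)$ and $v \notin J_u(\lambda_r)$, so $b(uv) \leq r-1$ and $t(uv) \geq r$. Thus we always have
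\[0 \leq b(uv) < t(uv) \leq m^2.\]
By the \emph{steps} of a set $u_0<\cdots<u_r$, we mean the edges $u_{i-1}u_i$. The main point of the proof is the following.\\

(f) Let $A, B \subseteq V_1$ be cliques in $C_3$ with $\max A = \min B$. Suppose that, for some $s$, every step of $A$ has top at most $s$ and every step of $B$ has bottom at least $s$. Then $A \cup B$ is a clique in $C_3$.\\

Suppose not, and let $u_1<\cdots<u_p$ be a shortest run of consecutive elements of $A \cup B$ which is not a clique in $C_3$. It is contained in neither $A$ nor $B$, so its first step belongs to $A$ and its last step to $B$. That is,
\begin{equation}\label{gap}
t(u_1u_2) \leq s \leq b(u_{p-1}u_p).
\end{equation}
We claim that all triples $u_1u_ju_p$ are in $C_4$. If $p=3$, then (\ref{gap}) gives
\[h_{u_2}(u_1) = b(u_1u_2) < t(u_2u_3) = h_{u_2}(u_3).\]
So $u_1 <_{u_2} u_3$ and the triple, not being in $C_3$, is in $C_4$. If $p \geq 4$, then by minimality every triple of the run which misses $u_1$ or $u_p$ is in $C_3$. By (e), the remaining triples $u_1u_ju_p$ are either all in $C_3$ or all in $C_4$, and the first is impossible. This proves the claim.

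In particular, the table gives $u_p <_{u_1} u_2$ and $u_{p-1} <_{u_p} u_1$. Therefore
\[b(u_{p-1}u_p) \leq b(u_1u_p) < t(u_1u_p) \leq t(u_1u_2).\]
This contradicts (\ref{gap}) and proves (f).

For $v \in V_1$ and $0 \leq s \leq m^2$, let $f_v(s)$ be the largest number of steps in a $C_3$-clique in $V_1$ which ends at $v$ and whose steps all have top at most $s$. This is a non-decreasing function of $s$ with values in $\{0, \dots, m-2\}$. Let $V_2 \subseteq V_1$ be a set of at least $|V_1|/m^{m^2+1}$ vertices which all have the same function $f$.

Suppose that $B \subseteq V_2$ is a clique in $C_3$ with at least two vertices. Let $s$ be the least bottom and $s'$ the greatest top among its steps. There is a clique with $f(s)$ steps, all with top at most $s$, which ends at $\min B$. By (f), we may append $B$ to it. The result ends at $\max B$, which also has the function $f$, so
\begin{equation}\label{add}
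|B| - 1 \leq f(s') - f(s).
\end{equation}

For $u<v$ in $V_2$, put $\alpha(uv) = f(b(uv))$ and $\beta(uv) = f(t(uv))$. Taking $B = \{u,v\}$ in (\ref{add}) shows that
\[0 \leq \alpha(uv) < \beta(uv) < m.\]
We may therefore define the \emph{class} of $uv$ to be $z(\alpha(uv), \beta(uv))$, with $z$ as in the previous section. Writing $L = \lceil \log m \rceil$, every class is a positive integer less than $2^L$. Classes have two useful properties.\\

(g) If $u<v<w$ and the edges $uv$ and $vw$ have the same class, then $uvw$ is in $C_3$ or $C_4$.

(h) If $z$ is an odd multiple of $2^\delta$, then a $C_3$-clique in $V_2$ whose steps all have class $z$ has at most $2^{\delta+1}$ vertices.\\

For (g), let $z$ be the common class. Then
\[f(h_v(u)) = \alpha(uv) < z \leq \beta(vw) = f(h_v(w)),\]
so $u <_v w$. For (h), property (c) shows that every step has $\alpha \geq z-2^\delta$ and $\beta \leq z+2^\delta-1$, and we apply (\ref{add}).

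Now let $T = 2Lm^2$ and suppose that $|V_2| \geq (4mT)^T$. Starting from $W_0 = V_2$, we choose vertices $x_1<\cdots<x_T$ and sets $W_1 \supseteq \cdots \supseteq W_T$ such that all vertices $w \in W_i$ put $x_1, \dots, x_i$ in the same order under $<_w$. Given $W_{i-1}$, let $x_i$ be its least element. Sort its other elements $w$ according to the class of $x_iw$ and the position of $x_i$ among $x_1, \dots, x_{i-1}$ in $<_w$. There are at most $2mT$ parts, and we let $W_i$ be a largest one. Then
\[|W_i| \geq \frac{|W_{i-1}|-1}{2mT} \geq \frac{|W_{i-1}|}{4mT},\]
so the process can be completed and $W_T$ is not empty. Let $z_i$ be the common class of the edges from $x_i$ to $W_i$, and let $\prec$ be the order on $x_1, \dots, x_T$ given by any vertex of $W_T$.

Fix a class $z$, an odd multiple of $2^\delta$, and consider the $x_i$ with $z_i = z$. Every edge between two of them has class $z$. By (g) and the last column of the table, a triple $x_i<x_j<x_l$ of these vertices is in $C_3$ if $x_i \prec x_j$ and in $C_4$ otherwise. So a subsequence which increases under $\prec$ is a clique in $C_3$ and, by (h), has at most $2^{\delta+1}$ terms. A subsequence which decreases is a clique in $C_4$ and has at most $m-1$ terms. By the Erd\H{o}s--Szekeres theorem on monotone subsequences \cite{ES35}, at most $2^{\delta+1}(m-1)$ of the $x_i$ have $z_i = z$.

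There are $2^{L-1-\delta}$ odd multiples of $2^\delta$ below $2^L$. Summing over all classes gives
\[T \leq \sum_{\delta=0}^{L-1} 2^{L-1-\delta} \cdot 2^{\delta+1}(m-1) = L 2^L (m-1) < 2Lm^2 = T,\]
which is absurd. Hence $|V_2| < (4mT)^T$, and so
\[n - 1 < (m^2)! \; m^{m^2+1} (4mT)^T = 2^{O(m^2 \log^2 m)}.\]
This completes the proof of Theorem 2.

\begin{thebibliography}{99}

\bibitem{C07}
D. Conlon, A note on lower bounds for hypergraph Ramsey numbers, arXiv preprint, 2007.

\bibitem{CFPSS14}
D. Conlon, J. Fox, J. Pach, B. Sudakov and A. Suk, Ramsey-type results for semi-algebraic relations, {\it Trans. Amer. Math. Soc.} {\bf 366} (2014), 5043--5065.

\bibitem{EMRS14}
M. Eli\'a\v{s}, J. Matou\v{s}ek, E. Rold\'an-Pensado and Z. Safernov\'a, Lower bounds on geometric Ramsey functions, {\it SIAM J. Discrete Math.} {\bf 28} (2014), 1960--1970.

\bibitem{ER52}
P. Erd\H{o}s and R. Rado, Combinatorial theorems on classifications of subsets of a given set, {\it Proc. London Math. Soc.} (3) {\bf 2} (1952), 417--439.

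\bibitem{ES35}
P. Erd\H{o}s and G. Szekeres, A combinatorial problem in geometry, {\it Compositio Math.} {\bf 2} (1935), 463--470.

\bibitem{ES61}
P. Erd\H{o}s and G. Szekeres, On some extremum problems in elementary geometry, {\it Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} {\bf 3--4} (1960/61), 53--62.

\bibitem{FPSS12}
J. Fox, J. Pach, B. Sudakov and A. Suk, Erd\H{o}s--Szekeres-type theorems for monotone paths and convex bodies, {\it Proc. London Math. Soc.} {\bf 105} (2012), 953--982.

\bibitem{HM92}
H. Harborth and I. Mengersen, Drawings of the complete graph with maximum number of crossings, {\it Congr. Numer.} {\bf 88} (1992), 225--228.

\bibitem{K11}
J. Kyn\v{c}l, Simple realizability of complete abstract topological graphs in P, {\it Discrete Comput. Geom.} {\bf 45} (2011), 383--399.

\bibitem{MS14}
G. Moshkovitz and A. Shapira, Ramsey theory, integer partitions and a new proof of the Erd\H{o}s--Szekeres theorem, {\it Adv. Math.} {\bf 262} (2014), 1107--1129.

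\bibitem{PST03}
J. Pach, J. Solymosi and G. T\'oth, Unavoidable configurations in complete topological graphs, {\it Discrete Comput. Geom.} {\bf 30} (2003), 311--320.

\bibitem{PT06}
J. Pach and G. T\'oth, How many ways can one draw a graph?, {\it Combinatorica} {\bf 26} (2006), 559--576.

\bibitem{SZ22}
A. Suk and J. Zeng, Unavoidable patterns in complete simple topological graphs, in {\it Graph Drawing and Network Visualization (GD 2022)}, Springer.

\end{thebibliography}

\end{document}
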